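\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Ad}{\mathbf A}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\CO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
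\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\mm}{\mathsf m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\N}{\mathrm N}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aess}{\alpha_{\mathrm{ess}}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Quadric surfaces beyond the square-root barrier]{Equidistribution on non-split quadric surfaces beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how fast an adelic neighbourhood of an arbitrary point on a smooth non-split quadric surface may shrink if the rational points of height about $B$ are to stay equidistributed in it. The answer depends on a single lattice minimum attached to the centre. The radius $B^{-1/2+\eps}$ is admissible for all centres and all places, and $B^{-1+\eps}$ is admissible, for instance, at every irrational algebraic $p$-adic point. We also count integral points on the punctured affine cone, in the presence of the Brauer--Manin obstruction, for moduli beyond $B^{1/2}$. On average over the scalar multiples of one residue class our range is optimal, and it extends as far as $B^{2/3-\eps}$.
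\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $F$ be a non-degenerate integral quaternary quadratic form which is isotropic over $\BQ$ and whose discriminant $\Delta_F$ is not a square. It defines a surface $V\subseteq\mathbb P^3_\BQ$ and a punctured affine cone $W^o\subseteq\mathbb A^4_\BQ\setminus 0$, with integral models $\CV$ and $\CW^o$. Thus $\CW^o(\BZ)$ is the set of primitive zeros of $F$. We study points of height about $B$ which lie within distance $1/R$ of a given real point and in a given class modulo $L$.

Building on work of Heath-Brown \cite{HB} and Lindqvist \cite{Lind}, Huang, Schindler and Shute \cite{HSS2} prove equidistribution on $V$ when $L=1$ and $R\leq B^{1/2-\delta}$, and when $R=1$ and $L\leq B^{1/4-\delta}$. For fixed $L$ they also obtain an asymptotic formula on $\CW^o$ which reflects the Brauer--Manin obstruction. For quadrics of higher dimension they reach $LR\leq B^{1/2-\delta}$ in \cite{HSS1}; see also Kelmer--Yu \cite{KY}. The exponent $1/2$ is forced by rational centres, and it is suggested in \cite{HSS1} that more should be true under Diophantine hypotheses. At the real place, Huang and de Saxc\'e \cite{HdS} confirm this, with $R\leq B^{1-\delta}$, for almost all centres and for irrational algebraic ones.

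In this article we find the true range on $V$ for every centre, at all places simultaneously. We then pass the square-root barrier on $\CW^o$.

\subsection{Rational points in shrinking adelic neighbourhoods}
Put $\langle x,y\rangle=F(x+y)-F(x)-F(y)$. Fix a point of $V(\BR)$, and real linear coordinates $t_i$ in which this point is $[1:0:0:0]$ and $F=t_0t_1+F_2(t_2,t_3)$. For $R\geq1$, $B>0$ and $w\in C_c^\infty(\BR^4\setminus0)$ let
$$A_R(t_0,t_1,t_2,t_3)=(t_0,R^2t_1,Rt_2,Rt_3),\quad \|x\|_R=|A_Rx|,\quad w_{B,R}(x)=w(A_Rx/B).$$
Let $L$ be a positive integer, let $\Lambda\in\CV(\Zh)$, and choose a lift $\lambda\in\CW^o(\Zh)$. For $\gamma\in(\BZ/L\BZ)^\times$ we set
$$\CE_\gamma=\{x\in\CW^o(\Zh):x\equiv\gamma\lambda\bmod L\},\qquad \CN(\gamma)=\sum_{x\in\CW^o(\BZ)\cap\CE_\gamma}w_{B,R}(x),$$
and $\CE=\bigcup_\gamma\CE_\gamma$. If $w$ is even, then $\CN_V=\frac12\sum_\gamma\CN(\gamma)$ is the weighted number of $P\in V(\BQ)$ with $P\equiv\Lambda\bmod L$.

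Let $\mm_\nu$ be the measure on $W^o(\BQ_\nu)$ given by the Leray form $\mathrm dx/\mathrm dF$, and let $\psi$ be the character of $\BQ(\sqrt{\Delta_F})$. The Tamagawa measure is $\mm=\mm_\infty\times\mm_\fin$, where $\mm_\fin=\mathbb L(1,\psi)\prod_p(1-\psi(p)/p)\mm_p$. We put
\begin{equation}\label{eq:S}
\CI(w)=\int w\dd\mm_\infty,\qquad \fS_{L,\Lambda}=\mm_\fin(\CE)\asymp\frac1{L^2}\prod_{p\mid L}\Big(1-\frac1p\Big)\Big(1-\frac{\psi(p)}p\Big).
\end{equation}
The latter is the finite Tamagawa measure on $V$ of \cite[Proposition 2.8]{HSS2}.

The centre enters through the lattices
$$\CL'=\BZ^4\cap(\Zh\lambda+L\Zh^4),\qquad \CL=\{y\in\CL':\langle y,\lambda\rangle\equiv0\bmod L^2\}$$
and the numbers
$$h=h(L,R)=\min\{\|y\|_R:y\in\CL\setminus0,\ F(y)=0\},\qquad \kappa=\frac{Bh}{(LR)^2}.$$
We shall see that $1\ll h\ll LR$. For example, if $R=1$ and $L$ is prime, then $h$ is comparable to the smaller of $L$ and the least height of a rational point congruent to $\Lambda$.

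\begin{theorem}\label{thm:V}
Let $w$ be even. Uniformly in $B>0$, $R\geq1$, $L\geq1$ and $\Lambda$, we have
$$\CN_V=\frac{B^2}{2R^2}\,\CI(w)\,\fS_{L,\Lambda}+O\Big(4^{\omega(L)}\frac Bh\log(2+\kappa)\Big).$$
\end{theorem}

Note that $B/h=\kappa^{-1}(B/LR)^2$. If $(LR)^2\ll B^{1-\tau}$ with any $0<\tau<1$, the trivial bound $h\gg1$ already gives the relative error $O(B^{-\tau+\eps})$. This contains \cite[Theorem 1.1]{HSS2}. It improves \cite[Theorem 1.2]{HSS2}, where $\tau>1/2$ and the relative error is $O(B^{1-2\tau+\eps})$. When $h\asymp LR$ the theorem reaches $LR\leq B^{1-\delta}$, where only about $B^{2\delta}$ points remain.

We say that \emph{equidistribution holds} along a sequence of data $(B,R,L,\Lambda)$ if $2R^2\CN_V/(B^2\fS_{L,\Lambda})\to\CI(w)$ for every even $w$.

\begin{corollary}\label{co:iff}
If equidistribution holds, then $\kappa\to\infty$. Conversely, it holds whenever $\log\kappa/\log(2+\omega(L))\to\infty$. In particular, if $\omega(L)$ is bounded, then equidistribution holds if and only if $\kappa\to\infty$.
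\end{corollary}

Now let us zoom at one point $\xi\in V(\BQ_\nu)$. If $\nu=\infty$ we centre the coordinates at $\xi$ and take $(L,R)=(1,Q)$. If $\nu=p$ we take $\Lambda_p=\xi$ and $(L,R)=(Q,1)$, with $Q$ a power of $p$. Put
$$\eta(\xi)=\liminf_{Q\to\infty}\frac{\log h}{\log Q}\in[0,1].$$
The \emph{essential approximation constant} $\aess^\nu(\xi)$ is the infimum of those $\alpha$ for which every dense open subset of $V$ contains rational points $P_i\neq\xi$, tending to $\xi$, with $\operatorname{dist}_\nu(P_i,\xi)^\alpha H(P_i)$ bounded. It equals $2$ for rational $\xi$ \cite[Appendix A]{HSS1}. The bound $\aess^p(\xi)\leq4$ is recorded in \cite[Remark 1.3]{HSS2}, where the exact value is asked for.

\begin{corollary}\label{co:ess}
Let $\nu$ be any place and let $\xi\in V(\BQ_\nu)$.
\begin{enumerate}
\item For $B=Q^s$ and $Q\to\infty$, equidistribution holds if $s>2-\eta(\xi)$ and fails if $s<2-\eta(\xi)$.
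\item We have $\eta(\xi)=1$ if $\xi$ is algebraic and irrational. For finite $\nu$ the same is true of almost every $\xi$.
\item Every irrational $\xi$ satisfies $\eta(\xi)\leq\aess^\nu(\xi)\leq1$. In particular $\aess^\nu(\xi)=1$ for the points in \textup{(2)}.
\end{enumerate}
\end{corollary}

\begin{remark}
The weights in \cite{HSS2} need not vanish near the vertex. On the cone, a dyadic partition writes such a weight as $\sum_{j\geq0}w^{(j)}(2^jx)$, with the $w^{(j)}$ bounded in $C_c^\infty(\BR^4\setminus0)$. Theorem \ref{thm:V} is uniform over bounded families and holds for all $B>0$, so it extends to these weights.
\end{remark}

\subsection{Integral points on the punctured cone to large moduli}
The expected value of $\CN(\gamma)$ is
$$\fM(\gamma)=2\int_{(W^o(\BR)\times\CE_\gamma)\cap W^o(\Ad)^{\Br}}w_{B,R}\dd\mm,$$
where $W^o(\Ad)^{\Br}$ is the Brauer--Manin set. For fixed $L$ and $R=1$ this is the main term of \cite[Theorem 1.4]{HSS2}. Define $h'$ as we defined $h$, but with $\CL'$ in place of $\CL$. Then $h'=\min_{e\mid L}e\,h(L/e,R)$, by Lemma \ref{le:h} below. Put
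$$Y=\frac{B^2}{L^3R^2},\qquad\kappa'=\frac{Bh'}{(LR)^2}.$$
When $\CI(w)\neq0$, the mean of $\fM(\gamma)$ has size $YL^{o(1)}$.

\begin{theorem}\label{thm:mean}
Uniformly for all data with $Y\geq1$ and $\kappa'\geq1$, we have
$$\frac1{\varphi(L)}\sum_{\gamma}|\CN(\gamma)-\fM(\gamma)|\ll B^\eps Y\big(Y^{-1/2}+\kappa'^{-1/2}\big).$$
\end{theorem}

\begin{theorem}\label{thm:each}
Uniformly for all data with $Z:=\min(YL^{-3/4},\kappa'L^{-1/2})\geq1$, and for every $\gamma$, we have
$$\CN(\gamma)=\fM(\gamma)+O\big(B^\eps YZ^{-1/2}\big).$$
\end{theorem}

There is no average over $\Lambda$ in either statement. Suppose that $R=1$ and $h'\gg L^{5/8}$. We then obtain a power saving for almost all $\gamma$ when $L\leq B^{2/3-\delta}$, and for all $\gamma$ when $L\leq B^{8/15-\delta}$. The condition on $h'$ holds for $L=p^m$ at each $p$-adic centre in Corollary \ref{co:ess}(2). For prime $L$ it holds for all but $O(L^{5/4})$ of the roughly $L^2$ classes $\Lambda$, because $V$ has $O(X^2)$ rational points of height at most $X$.

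Our last result shows that the range in Theorem \ref{thm:mean} is optimal up to $B^\eps$ for every centre, and that two natural strengthenings of the above statements are false.

\begin{proposition}\label{pr:limits}\hfill
\begin{enumerate}
\item Apart from those above one point of $V(\BQ)$, the vectors counted by the sums $\CN(\gamma)$ occupy only $O(L\min(Y,\kappa'))$ classes $\gamma$.
\item Equidistribution can fail along a sequence with $\kappa\to\infty$ and $\omega(L)\asymp\kappa$.
\item Let $3/2<s<5/3$. There is a sequence with $R=1$, $B=L^s$ and $\kappa'\asymp Y^{1/2}$ along which $\CN(1)/Y$ grows like a positive power of $B$. Hence the average in Theorem \ref{thm:mean} cannot be removed.
\end{enumerate}
\end{proposition}

We do not claim that the range in Theorem \ref{thm:each} is optimal.

\subsection{Methods and related work}
We replace the $\delta$-method by a descent. The cone consists of Hermitian matrices of rank one over $\BQ(\sqrt{\Delta_F})$, and the classical parametrisation $v\mapsto vv^*$ is a torsor under the norm one torus. The factor $2$ in $\fM(\gamma)$ is the Tamagawa number of this torus, much as in Borovoi--Rudnick \cite{BR}. Theorem \ref{thm:V} then becomes a uniform version of Schanuel's count \cite{Sch} on a projective line. Treating a zoom as a deformation of a lattice is an idea found in \cite{FKMS,HdS}, and the congruence modulo $L^2$ defining $\CL$ is used in \cite{Sar,HSS1}. For conics, Heath-Brown \cite{HBc} shows how the least zero governs the onset of the asymptotic formula.

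On the cone, Poisson summation produces Kloosterman sums. We take their mean square, as one does for the divisor function in almost all residue classes \cite{Blo}. The main new ingredient is Lemma \ref{le:pairs}, which counts pairs of lattice points with congruent norms. It is an analogue, for norm forms and arbitrary moduli, of the multiplicative energy bound of Alsetri and Shao \cite{AS}, with a different proof. The contrast between almost all classes and all classes has a parallel for $\mathrm{SL}_n$ in work of Kamber and Varj\'u \cite{KV}.

\subsection{Notation and conventions}
Implied constants may depend on $F$, the coordinates $t_i$, $w$ and $\eps$, but not on $B,R,L,\Lambda,\gamma$. The letters $c,n$ denote positive integers with the same dependence. Like $\eps$, they may change from line to line. The number of primes dividing $L$ is $\omega(L)$.

We write $K=\BQ(\sqrt{\Delta_F})$, with integers $\CO$, different $\fD$, norm $\N$ and conjugation $\beta\mapsto\bar\beta$. Put $K_\nu=K\otimes\BQ_\nu$, $\CO_p=\CO\otimes\BZ_p$ and $\Oh=\prod_p\CO_p$. For $\beta\in K_\infty$, let $|\beta|$ be the larger absolute value of its two conjugates. For columns $v,z$ we put $v^*=\bar v^{\,t}$ and $v\wedge z=v_1z_2-v_2z_1$. A column over a ring is \emph{unimodular} if its entries generate the unit ideal. By the \emph{divisor bound} we mean that only $O(B^\eps)$ elements $\beta\in\CO$ with $|\beta|\ll B^{O(1)}$ have a given norm.

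\section{Set-up}
\subsection{Hermitian coordinates}
The form $F$ is the sum of a hyperbolic plane and a multiple of the norm form of $K$. We may therefore identify $\BQ^4$ with the space of Hermitian $2\times2$ matrices over $K$ in such a way that $F=c_F\det$, with $c_F\in\BQ^\times$. Let $\mathsf X$ be the $\BQ$-variety whose points over a field $k$ are the unimodular columns in $(K\otimes k)^2$. Every $x\in W^o(k)$ has the form $avv^*$ with $a\in k^\times$ and $v\in\mathsf X(k)$, uniquely up to $(a,v)\mapsto(a/\N\beta,\beta v)$. Moreover
\begin{equation}\label{eq:pair}
\langle vv^*,zz^*\rangle=c_F\N(v\wedge z).
\end{equation}
In particular, non-proportional rational zeros of $F$ are never orthogonal.

Let $S$ be a finite set of primes, depending only on $F$, which we shall enlarge a few times. It contains $2$, the ramified primes, those at which $c_F$ is not a unit, and those at which $\BZ_p^4$ differs from the set of Hermitian matrices over $\CO_p$. For each $p$ we write $\lambda_p=b_pu_pu_p^*$ with $u_p$ unimodular over $\CO_p$. Then $b_p$ has bounded valuation, and is a unit for $p\notin S$. Put $u=(u_p)\in\Oh^2$, and choose $u^\dagger\in\Oh^2$ with $u\wedge u^\dagger=1$.

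The real points $[1:0:0:0]$ and $[0:1:0:0]$ come from columns $u_\infty,u'_\infty$, which form a basis of $K_\infty^2$ by \eqref{eq:pair}. Define $g\in\mathrm{GL}_2(K_\infty)$ by $gu_\infty=u_\infty$ and $gu'_\infty=Ru'_\infty$. Comparing eigenspaces, we find that
\begin{equation}\label{eq:g}
A_Rx=gxg^*,\qquad\det g=R,\qquad|gv|\asymp|v|+R|u_\infty\wedge v|.
\end{equation}

\subsection{Lattices}
Every non-zero ideal $\fd\subseteq\CO$ contains an element $\beta$ with
\begin{equation}\label{eq:beta}
(\beta)=\fd\fc,\qquad|\beta|^2\asymp|\beta^{-1}|^{-2}\asymp\N\fd,
\end{equation}
where $\fc$ lies in a fixed finite set of ideals. We put the primes below these ideals into $S$. Call a norm on $K_\infty^2\simeq\BR^4$ \emph{admissible} if $\|\beta v\|\leq|\beta|\|v\|$ for all $\beta\in K_\infty$. The norm $|gv|$ is an example.

\begin{lemma}\label{le:lat}
Let $M'\subseteq K^2$ be an $\CO$-lattice of rank two, and let $D$ be its covolume divided by the volume of the unit ball of an admissible norm. Let $v_1$ be a shortest non-zero vector of $M'$, let $v_2$ be a shortest vector outside $Kv_1$, and put $\sigma_i=\|v_i\|$. The following hold with constants depending only on $K$.
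\begin{enumerate}
\item We have $\sigma_1^2\sigma_2^2\asymp D$. Each $v\in M'$ equals $(\beta_1v_1+\beta_2v_2)/n$ with $\beta_i\in\CO$ and $|\beta_i|\sigma_i\ll\|v\|$.
\item Of the non-zero $v\in M'$ with $\|v\|^2\leq X$, only $O(X^2/D)$ lie outside $Kv_1$. A $K$-line whose shortest non-zero lattice vector has norm $\sigma$ contains $O(X/\sigma^2)$ of them.
\item Replacing $M'$ by $\fd M'$ multiplies each $\sigma_i^2$ by a factor $\asymp\N\fd$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\CO=\BZ[\varpi]$. The vectors $v_1,\varpi v_1,v_2,\varpi v_2$ are independent over $\BR$, and their norms are comparable to the successive minima. By Minkowski's second theorem \cite[Chapter VIII]{Cas}, the product of these norms is $\asymp D$. So the four vectors span a sublattice of bounded index, and Cramer's rule gives (1). The first part of (2) follows, since there is no such $v$ unless $X\geq\sigma_2^2$. The second part is a packing bound in a real plane. Finally (3) follows from \eqref{eq:beta}, since $\beta M'\subseteq\fd M'\subseteq n^{-1}\beta M'$.
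\end{proof}

For $q\mid L$ let
$$M_q=\{v\in\CO^2:u\wedge v\in q\Oh\},\qquad M=M_L.$$
The completion of $M_q$ has the basis $u,qu^\dagger$. For the norm $|gv|$ we thus have $D\asymp(qR)^2$.

If $x=s\lambda+Lz$ and $y=s'\lambda+Lz'$ lie in $\CL'$, then
\begin{equation}\label{eq:bil}
F(x)=s\langle\lambda,x\rangle+L^2F(z),\qquad\langle x,y\rangle=s\langle\lambda,y\rangle+s'\langle\lambda,x\rangle+L^2\langle z,z'\rangle.
\end{equation}
Hence $L$ divides $F$ on $\CL'$, and every primitive zero in $\CL'$ lies in $\CL$. Also $L^2$ divides $\langle x,y\rangle$ on $\CL$. Since $\langle A_Rx,A_Ry\rangle=R^2\langle x,y\rangle$, we obtain
\begin{equation}\label{eq:gap}
\|x\|_R\|y\|_R\gg(LR)^2\qquad\text{for non-proportional zeros }x,y\in\CL.
\end{equation}

\begin{lemma}\label{le:h}
We have $nvv^*\in\CL$ for all $v\in M$. The first minimum of $M$ for the norm $|gv|$ satisfies $\sigma_1^2\asymp h$. Moreover $1\ll h\ll LR$ and $h'=\min_{e\mid L}e\,h(L/e,R)$.
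\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:pair} and the description of the completion of $M$. As $\|vv^*\|_R\ll|gv|^2$, we get $1\ll h\ll\sigma_1^2\leq\sigma_1\sigma_2\ll LR$. A zero attaining $h$ is not proportional to both $v_1v_1^*$ and $v_2v_2^*$. So \eqref{eq:gap} gives $h\gg(LR)^2/\sigma_2^2\gg\sigma_1^2$.

Write $\CL(q),\CL'(q)$ for the lattices of modulus $q$. Clearly $e\CL(L/e)\subseteq\CL'$. Conversely, let $ry_0\in\CL'$ with $y_0$ a primitive zero, and put $e=\gcd(r,L)$. Then $y_0\in\CL'(L/e)$, whence $y_0\in\CL(L/e)$ and $\|ry_0\|_R\geq e\,h(L/e,R)$.
\end{proof}

\subsection{Descent and the main term}\label{se:descent}
Let $\mathsf T$ be the norm one torus of $K$. For $a\in\BQ^\times$ the map $\pi_a:\mathsf X\to W^o$, $v\mapsto avv^*$, is a $\mathsf T$-torsor. By \cite[Proposition 5.7]{CTX} (see also \cite[\S5]{HSS2}), the group $\Br(W^o)/\Br(\BQ)$ is generated by $(\Delta_F,l)$, for any linear form $l$ defining a rational tangent plane. Taking for $l$ the upper left matrix entry, we see that this class has the value $(\Delta_F,a)$ at $avv^*$. Class field theory therefore gives
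$$W^o(\BQ)=\bigsqcup_a\pi_a(\mathsf X(\BQ)),\qquad W^o(\Ad)^{\Br}=\bigsqcup_a\pi_a(\mathsf X(\Ad)),$$
where $a$ runs over $\BQ^\times/\N K^\times$. If $\pi_a(\mathsf X(\Ad))$ meets $W^o(\BR)\times\CW^o(\Zh)$, then $a$ is a local norm at each $p\notin S$. By the Hasse norm theorem there are finitely many such classes. We fix representatives for them, and enlarge $S$ so that these are $S$-units.

Give $\mathsf T(\Ad)$ its Tamagawa measure, factored so that the maximal compact subgroup $U_p$ of each $\mathsf T(\BQ_p)$ has volume $1$. The quotient $\mathsf T(\BQ)\backslash\mathsf T(\Ad)$ is compact of volume $2$ \cite{Ono}. Fix a relatively compact fundamental domain $\Omega$, and enlarge $S$ so that $t_p\in U_p$ for $t\in\Omega$ and $p\notin S$.

We choose functions $\varrho_\nu\geq0$ on $\mathsf X(\BQ_\nu)$ with $\int_{\mathsf T(\BQ_\nu)}\varrho_\nu(tv)\dd t=1$ as follows. If $K_\nu$ is a field, $\varrho_\nu$ is constant. Otherwise $v=(v',v'')\in\BQ_\nu^2\times\BQ_\nu^2$. We then let $\varrho_p$ be the indicator function of $v'$ being primitive in $\BZ_p^2$, and we let $\varrho_\infty$ be a smooth compactly supported function of $\log(|v'|/|v''|)$. For each $a$ and each $t\in\Omega$ put
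$$G(v)=w(avv^*)\varrho_\infty(t_\infty v),\qquad\Phi^\gamma_\fin(v)=\mathbf 1_{\CE_\gamma}(avv^*)\prod_p\varrho_p(t_pv_p),$$
$$\Phi^\gamma(v)=G(gv_\infty/\sqrt B)\,\Phi^\gamma_\fin(v),\qquad\Phi=\sum_\gamma\Phi^\gamma.$$
We extend these functions by zero to $\Ad_K^2$, which carries the Haar measure giving $K^2$ covolume $1$. Both $\Phi^\gamma$ and $\Phi$ are products of local factors. The functions $G$ form a bounded family in $C_c^\infty(K_\infty^2\setminus0)$.

\begin{lemma}\label{le:unfold}
We have
$$\CN(\gamma)=\sum_a\int_\Omega\sum_{v\in K^2}\Phi^\gamma(v)\dd t,\qquad\fM(\gamma)=\sum_a\int_\Omega\int_{\Ad_K^2}\Phi^\gamma(v)\dd v\dd t.$$
Moreover $\sum_\gamma\fM(\gamma)=(B/R)^2\CI(w)\fS_{L,\Lambda}$.
\end{lemma}
\begin{proof}
By \eqref{eq:g}, integrating the formula for $\Phi^\gamma(v)$ over all $t\in\mathsf T(\Ad)$ gives the value of $w_{B,R}\mathbf 1_{\CE_\gamma}$ at $\pi_a(v)$. The rational fibres of $\pi_a$ are $\mathsf T(\BQ)$-orbits, and the first identity follows.

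The Leray form and an invariant form on $\mathsf T$ combine to a nowhere vanishing $4$-form on $\mathsf X$. This is a rational constant times $\mathrm dv$, because $\mathsf X$ has complement of codimension two in $\mathbb A^4$. The convergence factors for $\mathsf T$ and $W^o$ are mutually inverse. By the product formula, $\int\Phi^\gamma$ is therefore the integral of $w_{B,R}\mathbf 1_{\CE_\gamma}$ over $\pi_a(\mathsf X(\Ad))$. Since $\Omega$ has volume $2$, we obtain the second identity.

At a ramified prime $p$, choose a unit of $\BZ_p$ which is not a local norm. Multiplication by it at $p$ preserves $\CE$ and $\mm$, and exchanges the Brauer--Manin set with its complement. So $\sum_\gamma\fM(\gamma)=\CI(w_{B,R})\fS_{L,\Lambda}$, and $\CI(w_{B,R})=(B/R)^2\CI(w)$.
\end{proof}

From now on we fix $a$ and $t$. All estimates will be uniform in them.

\begin{lemma}\label{le:local}
Let $m=\operatorname{ord}_pL$, and let $M_{(p)}=\CO_pu_p+p^m\CO_p^2$ be the completion of $M$.
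\begin{enumerate}
\item If $p\notin S$, then $\Phi_p$ is the indicator function of the unimodular vectors of $M_{(p)}$. If also $m\geq1$, then $\Phi_p^\gamma$ is periodic modulo $p^m\CO_p^2$.
\item If $p\in S$, then $\Phi_p$ is the indicator function of a union of cosets of $p^cM_{(p)}$ in $p^{-c}M_{(p)}$, contained in a fixed compact subset of $\mathsf X(\BQ_p)$. The function $\Phi_p^\gamma$ is periodic modulo $p^{m+c}\CO_p^2$.
\item For $\alpha\in\Oh^\times$ we have $\Phi_\fin^{\gamma\N\alpha}(\alpha v)=\Phi_\fin^\gamma(v)$. Moreover $\int\Phi_\fin^\gamma\ll1/(L^2\varphi(L))$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $avv^*$ is primitive and $\varrho_p(t_pv)\neq0$, then $v=su'$ with $u'$ unimodular over $\CO_p$ and $s\in K_p^\times$ of bounded valuations. For $p\notin S$ the two conditions say exactly that $v$ is unimodular over $\CO_p$. Apply the linear form $u_p\wedge\cdot$ to the columns of the congruence $avv^*\equiv\gamma\lambda_p\bmod p^m$. This gives $u_p\wedge u'\in p^{m-c}\CO_p$, with no loss $c$ when $p\notin S$. Conversely, if $p\notin S$ and $m\geq1$, a unimodular $v\in M_{(p)}$ is a unit multiple of $u_p$ modulo $p^m$. This proves (1), and the statements about the support in (2).

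For $v$ in the support, the same relation shows that $p^cM_{(p)}\subseteq\CO_pv+p^m\CO_p^2$. After increasing $c$, translation by $p^cM_{(p)}$ thus takes $v$ to $(1+s')v+p^mz$ with $s'$ and $z$ as small as we please. This preserves $\varrho_p(t_pv)$, and it multiplies $avv^*$ by a unit modulo $p^{m+1}$. The unit is $1$ if $s'=0$. Both periodicity statements in (2) follow.

The identity in (3) holds because $\varrho_p$ is invariant under $\CO_p^\times$. The norms have bounded index in $(\BZ/L\BZ)^\times$, and $\sum_\gamma\int\Phi_\fin^\gamma\ll L^{-2}$ by (1) and (2). This gives the last bound.
\end{proof}

\section{Counting points with real and non-archimedean conditions}
\subsection{Proof of Theorem \ref{thm:V}}
Let $\fa$ run over squarefree ideals which divide $L$ and are prime to $S$. Let $\fd$ run over squarefree ideals prime to both $L$ and $S$, and write $d=\N\fd$. Define $\Phi_{\fa\fd}$ by replacing $\Phi_p$, for every $p\notin S$, with the indicator function of $M_{(p)}\cap\fa\fd\CO_p^2$. Put
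$$\Sigma(\fa)=\sum_{v\in K^2}\sum_\fd\mu(\fd)\Phi_{\fa\fd}(v),\qquad X_0=\sum_\fd\mu(\fd)\int\Phi_\fd\ll\frac{B^2}{(LR)^2}.$$
The lattice $M'=M\cap\fa\CO^2$ has index $\N\fa$ in $M$. By Lemma \ref{le:local}(1) and M\"obius inversion,
$$\sum_v\Phi(v)=\sum_\fa\mu(\fa)\Sigma(\fa),\qquad\int\Phi=\sum_\fa\mu(\fa)\frac{X_0}{\N\fa}.$$
There are at most $4^{\omega(L)}$ ideals $\fa$. In view of Lemma \ref{le:unfold}, it suffices to prove that
\begin{equation}\label{eq:level}
\Sigma(\fa)=\frac{X_0}{\N\fa}+O\Big(\frac Bh\log(2+\kappa)\Big).
\end{equation}

Apply Lemma \ref{le:lat} to $M'$ and the norm $|gv|$, and put $\kappa_1=B/\sigma_2^2$. On $K^2$, the finite part of $\Phi_{\fa\fd}$ is the indicator function of a union of cosets of $n\fd M'$ in $n^{-1}\fd M'$. The infinite part is supported on $0<|gv|^2\ll B$.

The inner sum in $\Sigma(\fa)$ is either $0$ or $\Phi_\fa(v)$. So the line $Kv_1$ contributes $O(B/\sigma_1^2)$. Off this line, $\Phi_{\fa\fd}$ vanishes unless $d\leq c\kappa_1$, by Lemma \ref{le:lat}(3). For each such $\fd$ we restore the line, at a cost $O(B/(d\sigma_1^2))$, and apply Poisson summation to each coset. The non-zero vectors in the dual of $g(n\fd M')$ have length $\gg(d\sigma_2^2)^{-1/2}$, and $\widehat G(z)\ll|z|^{-5}$. Therefore
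$$\sum_v\Phi_{\fa\fd}(v)-\int\Phi_{\fa\fd}\ll\frac{B^2}{d^2\sigma_1^2\sigma_2^2}\Big(\frac d{\kappa_1}\Big)^{5/2}\ll\frac B{d\sigma_1^2}.$$
The omitted integrals, those with $d>c\kappa_1$, add up to
$$\ll\frac{B\kappa_1}{\sigma_1^2}\sum_{\N\fd>c\kappa_1}\frac1{d^2}\ll\frac B{\sigma_1^2}.$$
The total error is thus $O(B\sigma_1^{-2}\log(2+\kappa_1))$. Now $\sigma_1^2\gg h$ by Lemma \ref{le:h}, and $\kappa_1\ll\kappa\sigma_1^2/h$ because $\sigma_1\sigma_2\gg LR$. This proves \eqref{eq:level}.\qed

\subsection{Proof of Corollary \ref{co:iff}}
Let $y$ attain $h$. By \eqref{eq:gap}, every $x\in\CW^o(\BZ)\cap\CE$ not proportional to $y$ satisfies $|A_Rx/B|\gg1/\kappa$. Suppose that $\kappa$ is bounded along a subsequence. Take two even weights with $\CI(w)>0$ whose supports are disjoint and lie in a small enough ball about the origin. At every term of the subsequence one of the two counts vanishes, so equidistribution fails.

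For the converse we may assume that $w\geq0$. Then $\sum_v\Phi(v)$ is obtained from a sequence of non-negative weights by sifting out those $v$ which are not unimodular at some prime $p\mid L$, $p\notin S$. By \eqref{eq:level}, the density at $p$ is
$$\vartheta_p=1-(1-1/p)(1-\psi(p)/p)\leq2/p,$$
and the remainder at a squarefree modulus $r$ is $O(3^{\omega(r)}(B/LR)^2\kappa^{-1}\log\kappa)$. Put $z=(2+\omega(L))^2\log\kappa$, so that $\log\kappa/\log z\to\infty$. We apply the fundamental lemma \cite[Chapter 6]{IK}, with level $\kappa^{1/2}$, to the primes $p<z$. The remaining primes remove at most $O(\omega(L)(z^{-1}+\kappa^{-1}\log\kappa)(B/LR)^2)$. Since $\Pi:=\prod_p(1-\vartheta_p)\gg\log^{-2}(2+\omega(L))$, it follows that
$$\sum_v\Phi(v)=X_0\Pi+o\big(\Pi(B/LR)^2\big).$$
Here $X_0\Pi=\int\Phi$, and we conclude by \eqref{eq:S} and Lemma \ref{le:unfold}.\qed

\subsection{Proof of Corollary \ref{co:ess}}
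Part (1) follows from Corollary \ref{co:iff}, because $\kappa=Q^{s-2}h$. In the rest of the proof constants may depend on $\xi$. We first note that, for a fixed rational point $P\neq\xi$,
\begin{equation}\label{eq:fixed}
\|y\|_R\gg_PQ\qquad\text{for every non-zero $y\in\CL$ above $P$.}
\end{equation}
If $\nu=\infty$, this holds because one of $t_1,t_2,t_3$ is non-zero at $P$. If $\nu=p$, the condition $y\in\CL'$ forces $y$ to be divisible by a power of $p$ which is $\gg_PQ$.

Let $\xi$ be algebraic and irrational, so that $u_\nu$ can be taken algebraic. Suppose that $h\leq Q^{1-\delta}$ for arbitrarily large $Q$, and let $v$ be a shortest vector of $M$. At each place $\mathfrak v$ of $K$ above $\nu$, let $l_1,l_2$ be the form $u_\nu\wedge\cdot$ and a coordinate independent of it. At any other archimedean place take the two coordinates. By Lemma \ref{le:h} and \eqref{eq:g}, the product over these places, with normalised absolute values, satisfies
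$$\prod_{\mathfrak v}|l_1(v)l_2(v)|_{\mathfrak v}\ll Q^{-2\delta}\ll|v|^{-4\delta}.$$
By the subspace theorem in two variables \cite[Chapter 7]{BG}, the solutions $v\in\CO^2$ of this inequality lie on finitely many lines. This contradicts \eqref{eq:fixed} for $y=nvv^*$. Hence $\eta(\xi)=1$.

Next let $\nu=p$. A vector $v\in\CO^2$ whose entries generate, together with $L$, the ideal $\fa$ lies in $M$ for a set of $\xi$ of measure $O(L^{-2}\N\fa)$. There are $O(L^{2-2\delta}/\N\fa^2)$ such vectors with $0<|v|^2\leq L^{1-\delta}$. The total measure is $O(L^{-2\delta})$, and the Borel--Cantelli lemma completes the proof of (2).

Now let $\xi$ be any irrational point. If $P$ is rational with $\operatorname{dist}_\nu(P,\xi)\leq1/Q$, then its primitive lift shows that $h\ll H(P)$. Thus $\aess^\nu(\xi)\geq\eta(\xi)$.

For the upper bound, let $Q$ run over the powers of $2$ if $\nu=\infty$, and of $p$ if $\nu=p$. Suppose that $h=o(Q)$. The zeros attaining $h$ at two consecutive large values of $Q$ are then proportional, by \eqref{eq:gap} at the smaller value. So they eventually lie above one point $P$, contrary to \eqref{eq:fixed}. Hence $h\gg Q$ along a subsequence. Given a dense open subset of $V$, impose at an auxiliary prime a fixed congruence condition which forces points into that subset. This does not decrease $h$. Take $B=Q^{1+\delta}$, so that $\kappa\to\infty$ along the subsequence, and take $w$ supported in $t_0\neq0$. Corollary \ref{co:iff} produces points of the open subset with $H(P)\ll Q^{1+\delta}$ and $\operatorname{dist}_\nu(P,\xi)\ll1/Q$.\qed

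\section{The error terms on the cone}
In this section we assume that $L,R\leq B$. Let $S_L$ consist of $S$ and the primes dividing $L$. As before, $\fd$ is a squarefree ideal prime to $S_L$, of norm $d$. Define $\Phi^\gamma_\fd$ by replacing $\Phi^\gamma_p$, for every $p\notin S_L$, with the indicator function of $\fd\CO_p^2$. Put
$$\Sigma_\fd(\gamma)=\sum_{v\in K^2}\Phi_\fd^\gamma(v),\qquad E_\fd(\gamma)=\Sigma_\fd(\gamma)-\int\Phi_\fd^\gamma.$$
Here we allow $G$ to range over any bounded family in $C_c^\infty(K_\infty^2\setminus0)$. Lemmas \ref{le:lat}, \ref{le:h} and \ref{le:local} give
\begin{equation}\label{eq:triv}
\int|\Phi_\fd^\gamma|\ll\frac{B^\eps Y}{d^2},\qquad\sum_\gamma|\Sigma_\fd(\gamma)|\ll\frac B{dh}+\frac{B^2}{(dLR)^2}\leq LY\Big(\frac1{d\kappa'}+\frac1{d^2}\Big),
\end{equation}
and $\Sigma_\fd(\gamma)=0$ unless $d\ll B$. The aim of this section is the following estimate.

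\begin{proposition}\label{pr:E}
Let $d\ll B$ and put $\Theta=d^2/Y+d/\kappa'$. Then
$$E_\fd(\gamma)\ll B^\eps\frac Y{d^2}L^{1/2}\Theta,\qquad\frac1{\varphi(L)}\sum_\gamma|E_\fd(\gamma)|^2\ll B^\eps\frac{Y^2}{d^4}(\Theta+\Theta^2).$$
\end{proposition}

\subsection{Differences of two points of the cone}
Fix a factorisation $L=qe$ and a number $0<C\ll B^{O(1)}$. Call $y\in M_q$ \emph{small} if $0<|gy|^2\leq C$. Write a Hermitian matrix as $x=(u,u^\dagger)(x_{ij})(u,u^\dagger)^*$. For $j\mid e$, let $\CH_j\subseteq\BQ^4$ be the lattice defined by
$$x_{11}\in\Zh,\qquad x_{12}\in q\Oh,\qquad x_{22}\in q^2(e/j)\Zh.$$
Thus $\CH_e$ consists of the matrices which are integral in the basis $u,qu^\dagger$. It contains $yy^*$ for all $y\in M_q$.

\begin{lemma}\label{le:diff}
Let $x=kx_0$, where $k\geq1$ is an integer, $x_0$ is primitive in $\CH_e$ and $\det x_0\neq0$. The number of small $y,y'$ with $yy^*-y'y'^*=x$ is $O(B^\eps C/\|x_0\|_R)$.
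\end{lemma}
\begin{proof}
The element $\zeta=y\wedge y'$ has norm $-\det x$. By the divisor bound we may fix it, and we assume that a solution exists. For a column $z$ put $z^\flat=(\bar z_2,-\bar z_1)^t$, so that $v^*z^\flat=\overline{v\wedge z}$. The antilinear map
$$\Psi(z)=xz^\flat/\bar\zeta$$
depends only on $x$ and $\zeta$, and it exchanges $y$ and $y'$. So $y$ determines $y'$. Both lie in the $\CO$-lattice $M'=M_q\cap\Psi^{-1}M_q$, and both have length at most $\sqrt C$ for the admissible norm $\|z\|=\max(|gz|,|g\Psi(z)|)$.

We estimate the quantity $D$ of Lemma \ref{le:lat}. For any invertible matrix $P$ we have
\begin{equation}\label{eq:cov}
P\Psi(z)=(PxP^*)(Pz)^\flat\big/\,\overline{\zeta\det P}.
\end{equation}
First take $P=g$. At each archimedean place some row of $gxg^*$ has size $\gg\|x\|_R$. In the variable $gz$ the unit ball therefore has volume $O(R^2|\N\zeta|/\|x\|_R^2)$. In the variable $z$ its volume is $O(|\N\zeta|/\|x\|_R^2)$.

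Next take $P=(u,qu^\dagger)^{-1}$. The ideal generated by the entries of $Px_0P^*$ is stable under conjugation and is not divisible by any rational prime, so it divides $\fD$. By \eqref{eq:cov}, $M'$ is cut out of $M_q$ by the congruence $k(Px_0P^*)(Pz)^\flat\equiv0\bmod\bar\zeta/q$. Using one suitable row at each prime ideal, we see that $[M_q:M']\gg|\N\zeta|/(qk)^2$. Since $[\CO^2:M_q]=q^2$, we conclude that $D\gg\|x_0\|_R^2$.

Put $X_i=C/\sigma_i^2$. As $y,y'$ are independent over $K$, we have $X_1\geq X_2\geq1$. Also $(X_1X_2)^{1/2}\ll C/\|x_0\|_R$. Write $y=(\beta_1v_1+\beta_2v_2)/n$ with $\beta_i\in\CO$ and $|\beta_i|^2\ll X_i$. From $x=(y,y')\operatorname{diag}(1,-1)(y,y')^*$ we get $y^*x^{-1}y=1$, that is,
$$H_{11}\N\beta_1+\Tr(H_{12}\bar\beta_1\beta_2)+H_{22}\N\beta_2=n^2.$$
Here $H_{ij}=v_i^*x^{-1}v_j$ is a non-singular Hermitian matrix over $K$ of height $\ll B^{O(1)}$. It remains to show that this equation has $O(B^\eps(X_1X_2)^{1/2})$ solutions.

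If $H_{11}\neq0$, each $\beta_2$ determines $\N(H_{11}\beta_1+H_{12}\beta_2)$. The divisor bound then gives $O(B^\eps X_2)$ solutions.

If $H_{11}=0$, then $H_{12}\beta_2\neq0$. Put $b=\sqrt{\Delta_F}H_{12}$. For a given $\beta_2$, any two solutions $\beta_1$ differ by an element of $\BQ b\beta_2$. For a $\BQ$-line $l\subseteq K$, let $|l|$ be the size of a generator of $l\cap\CO$. Grouping the $\beta_2$ by lines, we find that the number of solutions is
$$\ll X_2+(X_1X_2)^{1/2}\sum_l\frac1{|l|\,|bl|},$$
where $|l|,|bl|\ll B^{O(1)}$. The map $l\mapsto bl$ is injective, so the sum is $O(\log2B)$ by Cauchy's inequality.
\end{proof}

\subsection{Pairs with congruent norms}
For $y\in M_q$ put $\theta(y)=(u\wedge y)/q\in\Oh$. Let
$$\delta_1=\frac C{L^{1/2}R},\qquad\delta_2=\frac C{h'},\qquad\Theta_C=\delta_1^2+\delta_2.$$
Let $v_1$ be a shortest vector of $M_q$ for the norm $|gv|$, and put $X_1=C/|gv_1|^2$. Lemma \ref{le:h}, applied to the moduli $q$ and $L$, gives $|gv_1|^2\gg h(q,R)\geq h'/e$. Hence
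\begin{equation}\label{eq:small}
X_1\ll e\delta_2,\qquad C^2/(qR)^2\leq e\delta_1^2.
\end{equation}
In particular there are $O(e\Theta_C)$ small vectors, by Lemma \ref{le:lat}(2).

\begin{lemma}\label{le:pairs}
Let $f\mid e$. Let $\CP$ be the number of pairs of small vectors $y,y'$ with $\N\theta(y)\equiv\N\theta(y')\bmod e$ and $\gcd(\N\theta(y),e)=f$. Then $\CP\ll B^\eps ef(\Theta_C+\Theta_C^2)$.
\end{lemma}
\begin{proof}
\emph{Pairs on $Kv_1$.} Write $y=\beta v_1/n$ and $y'=\beta'v_1/n$, where $\beta,\beta'\in\CO$ and $|\beta|^2,|\beta'|^2\ll X_1$. If such a pair exists, then $\gcd(\N\theta(v_1),e)\leq n^2f$. So $\N\beta\equiv\N\beta'$ to a modulus $\gg e/f$. By the divisor bound and \eqref{eq:small}, the number of these pairs is
$$\ll B^\eps X_1(1+X_1f/e)\ll B^\eps ef(\delta_2+\delta_2^2).$$

\emph{Other dependent pairs.} There are $O(X^2/(qR)^2)$ other lines whose shortest vector has $X/2<|gv|^2\leq X$. Each contains $O(C/X)$ small vectors. Summing over dyadic $X$ with $1\ll X\ll C$, we get $O(B^\eps e\delta_1^2)$ pairs.

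\emph{Independent pairs.} The matrix $x=yy^*-y'y'^*$ is non-singular and $\|x\|_R\ll C$. It lies in $\CH_1$, because $x_{22}=q^2(\N\theta(y)-\N\theta(y'))$. Write $x=kx_0$ with $x_0$ primitive in $\CH_e$, and put $j=\gcd(k,e)$. Then $x_0\in\CH_j$. Given $j$ and $x_0$, there are $O(C/(j\|x_0\|_R))$ choices of $k$. Moreover $\|x_0\|_R\gg qR$, since $\det x_0$ is a non-zero multiple of $q^2$. By Lemma \ref{le:diff}, the number of independent pairs is
\begin{equation}\label{eq:indep}
\ll B^\eps\max_{j\mid e}\ \max_{qR\ll X\ll C}\frac{C^2}{jX^2}\,\#\{x_0\in\CH_j\text{ primitive}:\|x_0\|_R\leq X\}.
\end{equation}

Let $\mu_1,\dots,\mu_4$ and $s_1,\dots,s_4$ be the successive minima of $\CH_j$ and of $\CL'$ for the norm $\|\cdot\|_R$. Put $s=L^{1/2}R$. Since $L$ divides $F$ on $\CL'$, a vector of $\CL'$ which is not a zero of $F$ has norm $\gg s$. The form $F$ does not vanish on any rational plane. Therefore
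$$s_2\gg s,\qquad C/s_1\ll\delta_1+\delta_2.$$
In the coordinates $x_{ij}$ the bilinear form is $c_F(x_{11}x'_{22}+x_{22}x'_{11}-\Tr(x_{12}\bar x'_{12}))$. A vector $x'$ in the dual lattice $\CH_j^\vee$ thus has
$$c_Fx'_{11}\in(qL)^{-1}\Zh,\qquad c_Fx'_{12}\in q^{-1}\fD^{-1}\Oh,\qquad c_Fx'_{22}\in\Zh.$$
As $x'_{11}$ is the coefficient of $uu^*$, this shows that $nqL\CH_j^\vee\subseteq\CL'$. The dual of $A_R\CH_j$ is $R^{-2}A_R\CH_j^\vee$. The theorems of Mahler and Minkowski \cite[Chapter VIII]{Cas} now give
$$\mu_4\ll\frac{qs^2}{s_1},\qquad\mu_3\ll qs,\qquad\mu_1\mu_2\mu_3\mu_4\asymp\frac{q^4eR^4}j=\frac{q^2s^4}{ej}.$$
If $X<\mu_2$, the set in \eqref{eq:indep} has at most two elements. In all cases its cardinality is therefore
$$\ll1+\frac{X^2}{\mu_1\mu_2}+\frac{X^3}{\mu_1\mu_2\mu_3}+\frac{X^4}{\mu_1\mu_2\mu_3\mu_4}\ll1+ej\Big(\frac{X^2}{ss_1}+\frac{X^3}{s^2s_1}+\frac{X^4}{s^4}\Big).$$
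Using \eqref{eq:small} for the first term, we bound \eqref{eq:indep} by
$$B^\eps e\big(\delta_1^2+(\delta_1+\delta_1^2)(\delta_1+\delta_2)+\delta_1^4\big)\ll B^\eps e(\Theta_C+\Theta_C^2).\qedhere$$
\end{proof}

\subsection{The exponential sums}
Let $\e=\prod_\nu\e_\nu$ be the standard character of $\Ad/\BQ$. For $z\in K_p$ put $J_p(z)=\int_{U_p}\e_p(\Tr(tz))\dd t$.

\begin{lemma}\label{le:J}
Let $k\geq1$, let $\theta\in\CO_p\setminus p\CO_p$, and put $J=J_p(r\theta/p^k)$. Here $r\in\CO_p^\times$ if $p\notin S$, and $r\in K_p^\times$ has bounded valuations if $p\in S$. Then $J\ll p^{-k/2}$. If $p\notin S$ and $p\mid\N\theta$, then $J=-1/(p-1)$ for $k=1$ and $J=0$ for $k\geq2$. If $p\in S$, then $J=0$ unless $\gcd(\N\theta,p^k)\ll1$.
\end{lemma}
\begin{proof}
Put $z=r\theta$. Suppose that $p\notin S$. Then $U_p$ maps onto the $p^k(1-\psi(p)/p)$ solutions of $\N t\equiv1\bmod p^k$. Detect this congruence by the characters $\e_p(b(\N t-1)/p^k)$. The terms with $p\mid b$ vanish, since $p\nmid z$. In the others we complete the square and evaluate a Gauss sum. This gives
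$$J=\frac{\psi(p)^k\,\mathrm{Kl}(1,\N z;p^k)}{p^k(1-\psi(p)/p)},$$
where $\mathrm{Kl}$ is the classical Kloosterman sum. It is at most $2p^{k/2}$ in absolute value \cite[Chapters 11 and 12]{IK}. If $p\mid\N z$, then $p$ splits, and the sum is $-1$ for $k=1$ and $0$ for $k\geq2$.

Suppose that $p\in S$. We may assume that $k$ is large. Replace $t$ by $t\exp(s\sqrt{\Delta_F})$ and average over $s\in p^{\lceil k/2\rceil+c}\BZ_p$. The phase is linear in $s$ modulo $\BZ_p$. So only those $t$ with $tz\equiv\overline{tz}\bmod p^{k/2-O(1)}$ contribute. Since $z\notin p^c\CO_p$, the existence of such a $t$ forces all valuations of $z$ to be bounded. The congruence then fixes $t^2$ modulo $p^{k/2-O(1)}$, and so it confines $t$ to a set of measure $O(p^{-k/2})$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:E}}
We apply Poisson summation on $K^2\subseteq\Ad_K^2$ with the pairing $\e(\Tr(v\wedge z))$. By Lemma \ref{le:local}, only frequencies $z\in(n_0L\fd)^{-1}\CO^2$ occur, where $n_0$ is a fixed, sufficiently high power of $\prod_{p\in S}p$. For these $z$, the characters at $p\notin S_L$ are trivial on the support of $\Phi_\fd^\gamma$. At $p\in S_L$ we may replace the character by $J_p(v_p\wedge z)$, because $\Phi_p^\gamma$ is $U_p$-invariant. By Lemma \ref{le:local}(3), for $\alpha\in\Oh^\times$ we obtain
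$$E_\fd(\gamma\N\alpha)=\frac{B^2}{R^2}\int\Phi^\gamma_{\fd,\fin}(v)\,\CS_v(\alpha)\dd v,$$
where
$$\CS_v(\alpha)=\sum_{z\in(n_0L\fd)^{-1}\CO^2\setminus0}\widehat G\Big(\frac{\sqrt B}Rgz\Big)\prod_{p\in S_L}J_p(\alpha_pv_p\wedge z).$$
The total mass $(B/R)^2\int\Phi^\gamma_{\fd,\fin}$ is $O(B^\eps Y/d^2)$. A further average over $\alpha$ does not change the mean square over $\gamma$. By Minkowski's inequality it is thus enough to prove, for each $v$ in the support, that
\begin{equation}\label{eq:goal}
\CS_v(\alpha)\ll B^\eps L^{1/2}\Theta,\qquad\int_{\Oh^\times}|\CS_v(\alpha)|^2\dd\alpha\ll B^\eps(\Theta+\Theta^2),
\end{equation}
where $\mathrm d\alpha$ is the Haar probability measure.

For $p\in S_L$ we may replace $\lambda_p$ by $av_pv_p^*$, since this changes neither $\CL'$ nor $h'$. Then $v_p=s_pu_p$, where $s_p$ has bounded valuations and is a unit for $p\notin S$. Take $\beta$ as in \eqref{eq:beta} and write $z=y/(n_0L\beta)$, so that $y\in\CO^2$. We have
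$$v_p\wedge z=r_p(u_p\wedge y)/L,\qquad r_p=s_p/(n_0\beta).$$
The numbers $r_p$ are as in Lemma \ref{le:J}. By the choice of $n_0$ they satisfy $r_p^{-1}\fD^{-1}\subseteq\CO_p$. The rapid decay of $\widehat G$ allows us to restrict to
$$|gy|^2\leq C:=B^\eps d(LR)^2/B,$$
with an error $O(B^{-10})$. This is acceptable since $\Theta\geq B^{-2}$. With this $C$ we have $\Theta_C\ll B^\eps\Theta$.

Let $q$ be the largest divisor of $L$ with $y\in M_q$. Put $e=L/q$ and $f=\gcd(\N\theta(y),e)$. No prime factor of $e$ divides $\theta(y)$, and the argument of $J_p$ is $\alpha_pr_p\theta(y)/e$. There are $O(B^\eps)$ pairs $(e,f)$, so we may restrict $\CS_v$ to one of them. It then has $O(e\Theta_C)$ terms, each of size $O(B^\eps e^{-1/2})$ by Lemma \ref{le:J}. This proves the first bound in \eqref{eq:goal}.

For the second, let $f_1$ be the part of $f$ prime to $S$. By Lemma \ref{le:J} we may assume that $f\ll f_1$ and that $p\,\|\,e$ for all $p\mid f_1$. These primes contribute the constant factor $\pm1/\varphi(f_1)$. At every other $p\in S_L$ we use positivity to extend the average from $\CO_p^\times$ to $\CO_p$, at a total cost $O(B^\eps)$. We then expand the square. For $\theta=\theta(y)$ and $\theta'=\theta(y')$, orthogonality gives
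$$0\leq\int_{\CO_p}J_p\Big(\frac{\alpha r_p\theta}e\Big)\overline{J_p\Big(\frac{\alpha r_p\theta'}e\Big)}\dd\alpha\leq\operatorname{vol}\{t\in U_p:\theta\equiv t\theta'\bmod p^k\},$$
where $k=\operatorname{ord}_pe$. The right side vanishes unless $\N\theta\equiv\N\theta'\bmod p^k$. It is $O(p^{-k})$, because $p\nmid\theta'$ when $k\geq1$. At the primes dividing $f_1$ the congruence of norms holds automatically. The mean square is therefore
$$\ll B^\eps\frac1{f_1^2}\cdot\frac{f_1}e\,\CP\ll B^\eps(\Theta+\Theta^2),$$
by Lemma \ref{le:pairs}.\qed

\section{Counting integral points on the cone}
By Lemma \ref{le:unfold} and M\"obius inversion,
\begin{equation}\label{eq:mob}
\CN(\gamma)-\fM(\gamma)=\sum_a\int_\Omega\sum_\fd\mu(\fd)E_\fd(\gamma)\dd t.
\end{equation}
In both theorems $Y\geq1$, so that $L,R\leq B$.

\subsection{Proof of Theorem \ref{thm:mean}}
Put $D_0=\min(Y^{1/2},\kappa')$. If $d\leq D_0$, then $\Theta\leq2$. By Proposition \ref{pr:E} and Cauchy's inequality, the mean of $|E_\fd(\gamma)|$ is then
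$$\ll B^\eps Y\big(d^{-1}Y^{-1/2}+d^{-3/2}\kappa'^{-1/2}\big).$$
The sum of this over $\fd$ is acceptable. By \eqref{eq:triv}, the ideals with $d>D_0$ contribute $O(B^\eps Y(1/\kappa'+1/D_0))$ to the mean, which is also acceptable.\qed

\subsection{Proof of Theorem \ref{thm:each}}
Put $D_1=L^{1/4}Z^{1/2}$ and $D_2=L^{1/2}Z^{1/2}$. Recall that $Y\geq L^{3/4}Z$ and $\kappa'\geq L^{1/2}Z$. By the pointwise bound in Proposition \ref{pr:E}, the ideals with $d\leq D_1$ contribute
$$\ll B^\eps L^{1/2}(D_1+Y/\kappa')\ll B^\eps YZ^{-1/2}$$
to \eqref{eq:mob}. The integrals $\int\Phi_\fd^\gamma$ with $d>D_1$ add up to $O(B^\eps Y/D_1)$, which is acceptable.

It remains to bound $\Sigma=\sum_\fd|\Sigma_\fd(\gamma)|$, where $\fd$ runs over one ideal class and $D<d\leq2D$, with $D_1\leq D\ll B$. We turn the sum over $\fd$ into a sum over $\gamma$. Fix one ideal $\fd_0$ in the sum. Each of the others is $\alpha\fd_0$, where $|\alpha|,|\alpha^{-1}|\ll1$ and $\alpha$ is a unit at $S_L$. Substituting $\alpha v$ for $v$ gives
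$$|\Sigma_\fd(\gamma)|\leq\Sigma^+_{\fd_0}(\gamma/\N\alpha),$$
where $\Sigma^+$ is formed with a fixed non-negative $G^+\in C_c^\infty(K_\infty^2\setminus0)$ which majorises every $|G(\alpha v)|$. Since $\N\alpha=\pm d/\N\fd_0$, each class modulo $L$ arises from $O(B^\eps(1+D/L))$ ideals.

If $D>D_2$, then \eqref{eq:triv} gives
$$\Sigma\ll B^\eps Y(L+D)\Big(\frac1{D\kappa'}+\frac1{D^2}\Big)\ll B^\eps YZ^{-1/2}.$$
If $D\leq D_2$, then $1+D/L\ll Z^{1/2}$. We split $\Sigma^+_{\fd_0}$ into its integral and its error term, and apply Cauchy's inequality to the latter. The mean square bound in Proposition \ref{pr:E} yields
\begin{align*}
\frac\Sigma{B^\eps Y}&\ll\frac1D+Z^{1/4}\frac{(DL)^{1/2}}{D^2}\big(\Theta^{1/2}+\Theta\big)\\
&\ll\frac1D+Z^{1/4}\bigg(\frac{L^{1/2}}{(DY)^{1/2}}+\frac{L^{1/2}}{D\kappa'^{1/2}}+\frac{(DL)^{1/2}}Y+\frac{L^{1/2}}{D^{1/2}\kappa'}\bigg).
\end{align*}
For $D_1\leq D\leq D_2$, each term in the last bracket is at most $Z^{-3/4}$. So $\Sigma\ll B^\eps YZ^{-1/2}$ in this case too.\qed

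\subsection{Proof of Proposition \ref{pr:limits}}
By \S\ref{se:descent}, every counted vector is $avv^*$ for one of finitely many $a$ and some $v\in n^{-1}M$ with $|gv|^2\ll B$. By Lemma \ref{le:lat}(2) there are $O(B^2/(LR)^2)=O(LY)$ such $v$ outside one line.

Next let $y\in\CL'$ attain $h'$. Since $L\mid\langle\lambda,y\rangle$, we have $\langle\lambda,y\rangle/L^2\equiv b/e\bmod\Zh$ for a reduced fraction $b/e$ with $e\mid L$. Let $x$ be counted by $\CN(\gamma)$ and not proportional to $y$. Then $\langle x,y\rangle/L^2$ is non-zero and $O(\kappa')$, and by \eqref{eq:bil} it is congruent to $\gamma b/e$ modulo $1$. This leaves $O(e\kappa')$ possibilities for $\gamma\bmod e$. The number of $\gamma\bmod L$ is therefore $\ll e\kappa'\varphi(L)/\varphi(e)\leq L\kappa'$. This proves (1).

For (2) and (3) we take
$$F=x_0x_1-x_2^2-x_3^2,\qquad R=1,\qquad L=q^2,\qquad\lambda=(1,q^2,q,0).$$
A zero $y\in\CL'$ has $L\mid y_1$. If $y_1=0$, then $y=(y_0,0,0,0)$. Such a vector lies in $\CL'$ exactly when $q\mid y_0$, and in $\CL$ exactly when $L\mid y_0$. Hence $h\asymp L$ and $h'\asymp q$.

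Let $q$ be the product of the primes up to $T\log T$, and let $B=TL$. Then $\kappa\asymp T\asymp\omega(L)$. If $x\equiv\gamma\lambda\bmod L$ is a zero, then $x_0x_1\equiv\gamma^2q^2\bmod q^3$, so the integer $x_1/L$ is prime to $q$. If moreover $|x|\ll B$ and $T$ is large, then $x_1=\pm L=o(B)$. A weight supported away from $x_1=0$ thus counts nothing, which proves (2).

Finally let $q\to\infty$ and $B=L^s$. Then $Y=L^{2s-3}$ and $\kappa'\asymp Y^{1/2}$. For every integer $k$, the vector $(1+k^2L,L,q,kL)$ is a primitive zero congruent to $\lambda$. If $w\geq0$ and $w(1,0,0,0)>0$, it follows that $\CN(1)\gg(B/L)^{1/2}=YL^{(5-3s)/2}$. This proves (3).\qed

\end{document}
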